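\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{The Mid-Pleistocene transition and the number of possible ice age histories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf\boldmath
The Mid-Pleistocene transition (MPT) is often explained by a rising threshold for
deglaciation. Simulations show that internal noise can alter the sequence of
terminations, but they do not tell how much of this unpredictability is unavoidable.
Here the amount is derived for models in which the threshold relaxes with the time
since the last termination. They include the bifurcation model of Ditlevsen (2009),
reduced to one decision per insolation maximum. For any forcing and any noise level
$w$, the entropy of the ice age history is at least $w$ times the sensitivity of the
number of terminations to the threshold. If the threshold rises at speed at most $v$
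and lowers the frequency of terminations by $\Delta\nu$, the entropy, averaged over the
orbital phases, is at least $w\Delta\nu/v$. A gradual MPT thus implies unpredictability
of first order in $w$. For weak noise and aperiodic forcing the variance of the number
of terminations obeys an exact sum rule, with a constant that depends on neither the
forcing nor the relaxation law. In this limit the frequency changes only where the
forcing selects a unique chronology, so that single terminations are predictable while
long sequences are not.}

\section{Introduction}
In the early Pleistocene nearly every obliquity maximum ended a glaciation. After the
MPT only every second or third did so \citep{huybers05,huybers07}. Many conceptual
models obtain this change from a rise in the threshold for deglaciation
\citep{paillard98,huybers07,tzedakis17,nyman19}.

\citet{ditlevsen09} derived the rules of \citet{paillard98} from a stochastic
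differential equation and drew two conclusions. The first is that the MPT is the
displacement of a bifurcation point. The second, based on simulations, is that the
noise decides the timing of the terminations in the early part of the `100 kyr world'.
The unpredictability was estimated by counting 941 sequences of 80 and 120 kyr ice
ages and giving them equal weight.

Later work has pointed in two directions. Phase locking to the forcing can survive
considerable noise \citep{tziperman06}. \citet{tzedakis17} fitted a threshold that
decreases with the length of the glacial, and found the observed sequence to be one of
a small set. \citet{barker25} argue from the record that the late Pleistocene cycles
are largely deterministic. On the other hand, several chronologies can coexist under
one forcing \citep{desaedeleer13}. Small perturbations can rearrange the sequence in
non-chaotic models \citep{crucifix13,mitsui14,mitsui15}, and other models are chaotic
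\citep{ashwin18}. Closest to the present question, \citet{mitsui16} showed that weak
noise makes an ensemble split temporarily into a few clusters. These studies are
numerical or empirical, and each concerns particular models and parameters.

Here we show that for a gradual transition the first of Ditlevsen's conclusions implies
a quantitative form of the second. The main results are the entropy bounds
(\ref{main}) and (\ref{mpt}) and the sum rule (\ref{sumrule}). They hold for a whole
class of models and involve no tuning to the record.

The derivation combines two known ideas. One is the preservation of order in
integrate-and-fire models, which gives a unique mean frequency \citep{brette04,jaeger09}
and has been used to explain reproducible responses to aperiodic input \citep{brette03}.
The other is the expansion of fluctuations and responses in the effects of single
events, which goes back to Russo's formula \citep{russo81} and has been developed for
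stochastic dynamics by \citet{zheng26} and \citet{vu26}. The general theory bounds a
variance from below by a squared response divided by a Fisher information
\citep{dechant20}, which must be computed for each model. The preservation of order
leads to relations in which no such quantity appears.

\section{The stochastic model}
In the model of \citet{ditlevsen09} the climate variable $x$ obeys
\begin{equation}
dx=f_\alpha(x,\mu)\,dt+\sigma\,dB, \label{sde}
\end{equation}
where $\mu(t)$ is the orbital forcing. There are three stable branches, the interglacial
$i$, the pre-glacial $g$ and the deep glacial $G$. The state $G$ is lost when $\mu$
exceeds $\alpha$. A termination resets $\alpha$ to a high value $\alpha_1$, from which it
relaxes downward once the climate is back in $G$. We write the threshold as $\alpha+c$,
and let the offset $c$ represent the slow change behind the MPT.

We make two idealizations. First, the return $i\to g\to G$ is timed by the forcing
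alone. This divides time into windows, one for each insolation maximum, and a
termination anywhere in window $j$ starts a new glacial at the beginning of window
$j+1$. Second, $x$ relaxes fast, so that the escape from $G$ starts from the same value
of $x$ in every window. These idealizations define the model studied below. We do not
estimate the error they make relative to Eq.~\ref{sde}.

Let $Y_j=1$ if window $j$ has a termination and $Y_j=0$ otherwise. The deglaciations of
the `41 kyr world' count as terminations. The state is the age $a_j$ of the glacial,
with $a_{j+1}=1$ if $Y_j=1$ and $a_{j+1}=a_j+1$ otherwise. At age $a$ a termination
occurs with probability $p_{j,a}(c)$, a continuously differentiable function of $c$.
There is a maximal age $A$, which may be arbitrarily large and enters none of the lower
bounds. We assume
\begin{equation}
p_{j,1}\le p_{j,2}\le\dots\le p_{j,A}=1 \label{aging}
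\end{equation}
and
\begin{equation}
0\le -w\,\partial_c p_{j,a}\le h(p_{j,a}),\qquad
h(p)=-p\ln p-(1-p)\ln(1-p). \label{width}
\end{equation}
The first condition says that an older glacial is no harder to terminate. The second
says that the noise blurs the threshold over a width of at least $w$. We call $w$ the
noise level.

Both conditions follow from Eq.~\ref{sde} if $-b\le\partial_\alpha f\le0$. Then
$w=\sigma/(b\sqrt T)$, where $T$ bounds the duration of a window. This is proved in
appendix A for any $\sigma$, without further reference to the shape of the drift. Since
$0\le\partial\alpha/\partial\alpha_1\le1$, the conditions also hold if $c$ is taken to
be $\alpha_1$ itself.

For explicit constants we use the threshold form
\begin{equation}
p_{j,a}=F\!\left(\frac{m_{j,a}-c}{w}\right)\quad(a<A),\qquad
m_{j,1}\le\dots\le m_{j,A-1}. \label{threshold}
\end{equation}
Here $F$ is a distribution function with a positive continuous density that decays at
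least exponentially. Without noise a termination occurs when the margin $m_{j,a}$
exceeds $c$, or when $a=A$. The rule of \citet{tzedakis17} is of this type, with a
margin equal to the peak insolation plus a multiple of the elapsed time.

The main example is activated escape \citep{kramers40}. For a barrier
$\gamma(\alpha+c-\mu)$ the escape rate is $r_0e^{(\mu-\alpha-c)/w}$ with
$w=\sigma^2/2\gamma$. Integrating the rate over the window gives Eq.~\ref{threshold}
with
\begin{equation}
F(z)=1-\exp(-e^z),\qquad
m_{j,a}=w\ln\int_{{\rm window}\ j}r_0\,e^{(\mu-\alpha)/w}\,dt, \label{kramers}
\end{equation}
where $\alpha(t)$ is the threshold of a glacial of age $a$. In this case
\begin{equation}
p(1-p)\le -w\,\partial_cp=-(1-p)\ln(1-p)\le h(p), \label{gumbel}
\end{equation}
so Eq.~\ref{width} holds.

\section{The alternation of histories}
Take independent numbers $u_j$, uniform on $[0,1]$, and let a termination occur when
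$u_j\le p_{j,a_j}$. Consider two histories with different ages and the same $u_j$. By
Eq.~\ref{aging} the older terminates whenever the younger does. The next event is
therefore either a common termination, after which the two have merged, or a
termination of the older alone, after which it is the younger. \emph{Until they merge,
two histories terminate alternately, beginning with the older.} In particular their
numbers of terminations never differ by more than one.

Now fix $n$ windows and the initial age, and let $N=Y_1+\dots+Y_n$. Let $U_j(a)$ be the
expected number of terminations in the windows $j,\dots,n$ given $a_j=a$, with
$U_{n+1}=0$. The effect of a termination at age $a<A$ on the expected total is
\[
D_{j,a}=1+U_{j+1}(1)-U_{j+1}(a+1).
\]
To bound it, compare a history $X$ that terminates in window $j$ with a history $X'$ that
does not, and use the same noise afterwards. Then $X$ leads by one termination and $X'$
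is the older. The lead alternates between 1 and 0 until they merge, and is constant
from then on. Since $D_{j,a}$ is the expected final lead,
\begin{equation}
0\le D_{j,a}\le1. \label{unit}
\end{equation}
One fluctuation may thus move all later terminations, but it adds or removes at most
one.

\section{The noise and the response to the threshold}
Let $H=-\sum P\ln P$ be the entropy of the history $(Y_1,\dots,Y_n)$ for a given forcing.
Then $e^H$ is the effective number of histories, and it replaces a count with equal
weights. Let $V$ be the variance of $N$, and let $R=-\partial_c\E N$ be its response to
the threshold. Here $\E$ is the mean over the noise.

\emph{For every forcing and every noise level, Eqs.~\ref{aging} and \ref{width} imply}
\begin{equation}
H\ge wR. \label{main}
\end{equation}
\emph{For activated escape}
\begin{equation}
V\le wR\le H, \label{sandwich}
\end{equation}
\emph{and neither inequality can be improved by a constant factor.}

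To prove this, note that $U_j(a)=U_{j+1}(a+1)+p_{j,a}D_{j,a}$ for $a<A$ and
$U_j(A)=1+U_{j+1}(1)$. Put $D_{j,A}=0$. For every history
$Y_j+U_{j+1}(a_{j+1})-U_j(a_j)=(Y_j-p_{j,a_j})D_{j,a_j}$, and summing over $j$ gives
\begin{equation}
N-\E N=\sum_{j=1}^n(Y_j-p_{j,a_j})D_{j,a_j}. \label{path}
\end{equation}
Each term has mean zero given the past, so the terms are uncorrelated, and this gives
$V$. To obtain $R$, average Eq.~\ref{path} over the histories generated with the
threshold $c+\delta$. This replaces $Y_j$ by $p_{j,a_j}(c+\delta)$. Then divide by
$\delta$ and let $\delta\to0$. The entropy follows from the chain rule. With $\pi_{j,a}$
the probability that $a_j=a$, we find
\begin{align}
V&=\sum_{j}\sum_{a<A}\pi_{j,a}\;p_{j,a}(1-p_{j,a})\,D_{j,a}^2, \label{V}\\
R&=\sum_{j}\sum_{a<A}\pi_{j,a}\,(-\partial_cp_{j,a})\,D_{j,a}, \label{R}\\
H&=\sum_{j}\sum_{a<A}\pi_{j,a}\;h(p_{j,a}). \label{H}
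\end{align}
The inequalities now hold term by term, by Eqs.~\ref{width}, \ref{gumbel} and
\ref{unit}. For a single window $D=1$, and Eq.~\ref{gumbel} gives $V/wR\to1$ as $p\to0$
and $wR/H\to1$ as $p\to1$. This completes the proof.

Let $\Delta N$ be the mean number of terminations lost when $c$ is raised from $c_-$ to
$c_+$. Integration of Eq.~\ref{main} gives the left half of
\begin{equation}
w\,\Delta N\le\int_{c_-}^{c_+}H\,dc\le K(A-1)\,n\,w. \label{integrated}
\end{equation}
The right half holds for the threshold form, and follows from Eq.~\ref{H} with
$\pi_{j,a}\le1$. The constant $K$ and a second constant needed below are
\[
K=\int_{-\infty}^\infty h(F(z))\,dz,\qquad
\kappa=\int_{-\infty}^\infty F(z)\,(1-F(z))\,dz.
\]
For activated escape, substitute $y=e^z$, expand $\ln(1-e^{-y})$, and use
$\int_0^\infty(e^{-ly}-e^{-(l+1)y})\,dy/y=\ln(1+1/l)$. The result is
\[
\kappa=\ln2,\qquad K=1+\sum_{l\ge1}\frac1l\ln\Big(1+\frac1l\Big)\approx2.26 .
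\]
For a logistic $F$ the values are $\kappa=1$ and $K=\pi^2/3$.

At a threshold separated from all the margins, $H$ is exponentially small in $1/w$.
Equation \ref{integrated} shows that this cannot hold uniformly over any range of
thresholds in which the number of ice ages changes.

\section{The passage through the transition}
We now let the threshold move in time. The forcing is taken to be stationary and
ergodic, meaning that the sequence of functions $(p_{j,1},\dots,p_{j,A})$, for all
integers $j$, has these properties. Quasi-periodic forcing with random phases is
included. The mean over the forcing is written $\langle\cdot\rangle$. Entropies and
variances always refer to a known forcing and are averaged afterwards.

We also assume $p_{j,1}>0$, as is true for Eqs.~\ref{sde} and \ref{threshold}. Then
$\sum_jp_{j,1}$ diverges in both directions of time. By the Borel--Cantelli lemma there
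are windows with $u_j\le p_{j,1}$ arbitrarily far into the past and the future. All
histories merge in such a window, so the history started in the infinite past is well
defined. Its mean number of terminations per window at constant $c$ is denoted $\nu(c)$.

Let $C(t)$ be continuous and piecewise smooth, with $C=c_-$ for $t\le0$, $C=c_+$ for
$t\ge L$, and $0\le C'\le v$. The offset in window $j$ is $C(j-s)$, where $s$ is uniform
on $[0,1]$, so that the ramp has no preferred timing relative to the forcing. Let
$H_{\rm MPT}$ be the entropy of $(Y_1,\dots,Y_L)$ given the forcing, $s$ and the age
$a_1$, averaged over these. \emph{Under Eqs.~\ref{aging} and \ref{width}, for any shape
and duration of the ramp,}
\begin{equation}
H_{\rm MPT}\ge\frac wv\,\big[\nu(c_-)-\nu(c_+)\big]. \label{mpt}
\end{equation}
\emph{For a linear ramp and the threshold form, $H_{\rm MPT}\le K(A-1)\,w/v$.} The order
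$w/v$ is therefore exact.

The proof compares two ways of finding how many terminations are gained when the ramp
is delayed by one window. Let $y_j=\langle\E Y_j\rangle$ for $s=0$. By stationarity the
corresponding mean for $s=1$ is $y_{j-1}$. Hence
\[
\langle\E N\rangle_{s=1}-\langle\E N\rangle_{s=0}
=\sum_{j=1}^n(y_{j-1}-y_j)=y_0-y_n .
\]
Here $y_0=\nu(c_-)$. Also $y_n\to\nu(c_+)$ as $n\to\infty$, because after the ramp the
history merges with the stationary one. On the other hand, $s$ enters only in the
windows $1,\dots,L$, and the distribution of $a_1$ does not depend on it. For $n\ge L$
the derivation of Eq.~\ref{R} gives
\[
\frac{d\,\E N}{ds}=\sum_{j=1}^LC'(j-s)\sum_{a<A}\pi_{j,a}(-\partial_cp_{j,a})D_{j,a}
\le\frac vw\sum_{j=1}^L\sum_{a<A}\pi_{j,a}\,h(p_{j,a}).
\]
The mean of the last double sum over $s$ and the forcing is $H_{\rm MPT}$. Letting
$n\to\infty$ proves Eq.~\ref{mpt}. For the upper bound, $\pi_{j,a}\le1$ and stationarity
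give
\[
H_{\rm MPT}\le\sum_{a<A}\int_0^L
\Big\langle h\Big(F\Big(\frac{m_{0,a}-c_--vt}{w}\Big)\Big)\Big\rangle\,dt
\le K(A-1)\frac wv .
\]

With windows of 41 kyr the MPT takes $\nu$ from about 1 to about 0.41. A linear rise by
$\Delta c=c_+-c_-$ over 1 Myr has $L\approx24$, and the bound becomes approximately
$14\,w/\Delta c$. The bound is proportional to the duration, so for a given rise the
effective number of histories grows exponentially as the transition is made slower.

\section{The weak noise limit}
For weak noise the inequalities can be replaced by equalities. In this section we use
the threshold form and let $w\to0$ with fixed margins. The proofs of Eqs.~\ref{finite}
and \ref{sumrule} apply unchanged to margins that depend on $w$ and converge, as those
of Eq.~\ref{kramers} do, if the hypotheses are placed on the limits.

Consider first a given forcing on $n$ windows. Assume that margins of different windows
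are different, and that none equals $c_\pm$. Call $(j,a)$ a switch if
$c_-<m_{j,a}<c_+$ and the noise-free history with $c=m_{j,a}$ reaches window $j$ at age
$a$. As $c$ increases, the noise-free history changes exactly at the switches. No history
returns, because the thresholds giving one history form an intersection of half-lines.
Thus $M$ switches separate $M+1$ histories. \emph{With $\Delta N_0$ the noise-free value
of $\Delta N$,}
\begin{equation}
\frac1w\int_{c_-}^{c_+}\!H\,dc\to KM,\qquad
\frac1w\int_{c_-}^{c_+}\!V\,dc\to\kappa\,\Delta N_0,\qquad
\Delta N_0\le M\le(A-1)n. \label{finite}
\end{equation}

Indeed, every term of $H$, $wR$ and $V$ has the form $\pi D^q\psi((m-c)/w)$, where
$(q,\psi)$ is $(0,h(F))$, $(1,F')$ and $(2,F(1-F))$, respectively. A change of variable
gives
\begin{equation}
\frac1w\int_{c_-}^{c_+}\pi D^q\,\psi\Big(\frac{m-c}{w}\Big)dc
=\int_{-\infty}^\infty\psi(z)\,
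\Big[\mathbf 1_{c_-<c<c_+}\,\pi D^q\Big]_{c=m-wz}\,dz. \label{subst}
\end{equation}
Neither $\pi_{j,a}$ nor $D_{j,a}$ involves the noise of window $j$. For fixed $z$ the
decisions in all the other windows become noise-free as $w\to0$. So the indicator times
$\pi$ tends to 1 for a switch and to 0 otherwise, while $D$ tends to 0 or 1. Dominated
convergence with $q=0$ gives the limit for $H$. With $q=1$ it shows that $\Delta N_0$ is
the number of switches with $D\to1$. Since $D^2$ and $D$ have the same limit, $q=2$ gives
the limit for $V$.

This calculation assumes the noise so weak that it acts only once in the record. For a
long record we must let $n\to\infty$ first, and then arbitrarily many noise assisted
events can interact. Let the margins be stationary and ergodic, and assume that the
forcing is aperiodic in the following sense: each $m_{0,a}$ has a continuous
distribution function, and with probability one $m_{j,a'}\ne m_{0,a}$ whenever $j\ne0$.
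An example is $m_{j,a}=\phi(\theta+j\beta)-\alpha_a$, with $\phi$ a non-constant
trigonometric polynomial on a torus, $\theta$ uniform, and 1 and the components of
$\beta$ rationally independent. In that case $\phi(\theta+j\beta)-\phi(\theta)$ is also
a non-constant trigonometric polynomial, and its level sets have measure zero.

Let $Q(c)=\lim_{n\to\infty}\langle V\rangle/n$. This is the rate at which realizations
under the same forcing drift apart by whole glacial cycles. Let $\nu_0(c)$ be the
noise-free frequency. Both limits exist (appendix B). A chronology is a noise-free
history extending over all time, and $k(c)$ is the number of chronologies.

\emph{For every stationary, ergodic and aperiodic forcing, and all $c_-<c_+$,}
\begin{equation}
\lim_{w\to0}\frac1w\int_{c_-}^{c_+}Q\,dc=\kappa\,\big[\nu_0(c_-)-\nu_0(c_+)\big].
\label{sumrule}
\end{equation}
\emph{If the margins have probability densities, then $\nu_0$ is absolutely continuous
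and}
\begin{equation}
\frac{Q(c)}{w}\to\kappa\left|\frac{d\nu_0}{dc}\right|\quad\text{in }L^1(dc).
\label{local}
\end{equation}
\emph{With or without densities, the measure $-d\nu_0$ gives no weight to the thresholds
with $k(c)\ge2$.}

The proof starts with a description of $k(c)$ by blocks of minimal rank, a device from
the theory of synchronizing automata \citep{volkov08}. A block is the list of margins in
a finite number of consecutive windows. It is admissible if all its neighborhoods have
positive probability, and regular at $c$ if none of its margins equals $c$. Its rank is
the number of different final ages obtained when the noise-free rule is started from all
$A$ ages. Extending a block cannot raise its rank, and a small change of a regular block
leaves the rank unchanged. Define $k(c)$ as the smallest rank of an admissible block
that is regular at $c$.

For almost every forcing all blocks that occur are admissible. Moreover, every open set
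of blocks with positive probability is visited infinitely often in the past and in the
future. This follows from the ergodic theorem, applied to the countably many boxes with
rational corners. For such a forcing two facts hold for all $c$ simultaneously:
\begin{itemize}
\item[(a)] regular blocks of rank $k(c)$ occur arbitrarily far into the past and the
future;
\item[(b)] no regular block of smaller rank occurs.
\end{itemize}
If no margin equals $c$, exactly $k(c)$ ages can therefore be reached from the infinite
past in each window, and they never merge. So $k(c)$ is the number of chronologies.

All but countably many $c$ are limits, from both sides, of thresholds with the same value
of $k$. The reason is that the points of a subset of the line which are isolated from a
given side are endpoints of disjoint intervals. Since $m_{0,a}$ has a continuous
distribution, it almost surely avoids the exceptions.

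Now fix a typical forcing and an age $a<A$, and put $c^*=m_{0,a}$ and $k=k(c^*)$. Write
$\pi_a$ and $D_a$ for $\pi_{0,a}$ and $D_{0,a}$ in an infinite record (appendix B). We
need their limits at $c=c^*-wz$. By aperiodicity, the blocks $I_-$ of the windows
$-r,\dots,-1$ and $I_+$ of the windows $1,\dots,r$ are regular at $c^*$. By (a) and (b)
both have rank $k$ if $r$ is large enough. Let $S$ be the set of $k$ ages that $I_-$
delivers to window 0. With a probability tending to one, all decisions in $I_\pm$ are the
noise-free ones at $c^*$. As before, $X$ and $X'$ are the continuations from age $a$ with
and without a termination in window 0. There are three cases.

If $a\notin S$, then $\pi_a\to0$.

If $k=1$ and $S=\{a\}$, then $\pi_a\to1$. The histories $X$ and $X'$ merge within $I_+$,
with a lead of 0 or 1 that is fixed by the forcing. Thus $D_a$ tends to this lead.

If $k\ge2$ and $a\in S$, we show that $D_a\to0$. Choose $c'<c^*<c''$ with
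$k(c')=k(c'')=k$, so close that $c^*$ is the only value in $[c',c'']$ taken by a margin
in the windows $-r,\dots,r$. By (b), the $k$ histories starting from $S$ stay distinct to
the end of $I_+$, both at $c'$ and at $c''$. At $c'$ the age $a$ terminates in window 0
and gives $X$. None of the other $k-1$ ages terminates there, since it would merge with
$X$. These ages are therefore less than $a$, and they have the same continuations at
$c''$, where $a$ gives $X'$. We thus have $k-1$ distinct histories that merge with
neither $X$ nor $X'$. As $I_+$ has rank $k$, the histories $X$ and $X'$ must merge with
each other within $I_+$.

Let $Z$ be one of the other histories. After window 0 the order of increasing age is
$(X,Z,X')$. Before a merger only the oldest of the three can terminate, so the order runs
through the cycle
\[
(X,Z,X')\to(X',X,Z)\to(Z,X',X)\to(X,Z,X').
\]
In these three orders the lead of $X$ over $X'$ is 1, 0 and 0. A common termination of
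$X$ and $X'$ that leaves out $Z$ is possible only when $Z$ is the youngest, and the lead
is then 0. Hence $D_a\to0$.

In all three cases $\pi_aD_a$ and $\pi_aD_a^2$ have a common limit $J_a\in\{0,1\}$. It
does not depend on $z$, and it vanishes unless $k(m_{0,a})=1$. Define a measure on the
threshold axis by
\[
\rho(\Gamma)=\sum_{a<A}\big\langle J_a\,\mathbf 1_{m_{0,a}\in\Gamma}\big\rangle .
\]
It has no atoms. Apply Eq.~\ref{subst} and dominated convergence to the long time
formulas (\ref{Rinf}) and (\ref{Qinf}). The first gives
$\nu_0(c_-)-\nu_0(c_+)=\rho((c_-,c_+))$. Thus $\rho=-d\nu_0$, and this measure is carried
by the thresholds with $k=1$. The second gives the limit $\kappa\rho((c_-,c_+))$, which
is Eq.~\ref{sumrule}.

Finally, by the same substitution, replacing $\pi_aD_a^2$ by $J_a$ in Eq.~\ref{Qinf}
changes $Q/w$ by an amount that tends to zero in $L^1$. What remains is the convolution
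of $\rho$ with a kernel of mass $\kappa$ and width $w$. If the margins have densities, so
has $\rho$, and the convolution converges in $L^1$ to $\kappa$ times that density. This
proves Eq.~\ref{local}.

Equation \ref{local} has the form of an Einstein relation between diffusion and
differential mobility, such as has been used as an approximation for tilted periodic
potentials \citep{costantini99}. Here it depends on the aperiodicity. To see this, take
identical maxima and cycles of two or three windows with probabilities $p$ and $1-p$.
Then $Q$ is the variance of the cycle length divided by the cube of its mean,
$Q=p(1-p)/(3-p)^3$. For a logistic $F$ this gives $w^{-1}\int Q\,dc=5/72$, whereas
$\kappa(1/2-1/3)=12/72$.

When $k(c)=1$, a given window is almost surely preceded by a block of rank one. Only
finitely many decisions lie between the start of that block and the window, and almost
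surely none of their margins equals $c$. The probability that the chronology predicts
that window wrongly therefore tends to zero with $w$. So the thresholds at which the
frequency changes are thresholds at which single terminations are predictable. By
Eq.~\ref{sumrule} they also carry all the drift of first order in $w$.

\section{Comparison with the count of short and long ice ages}
The count of \citet{ditlevsen09} corresponds to $A=3$ and $n\approx24$, with
terminations at age 1 excluded. Only the margins $m_{j,2}$ can then be switches. For a
given forcing with distinct margins and a given initial age, at most 25 noise-free
histories occur as the threshold is varied. The mean entropy over a range $\Delta c$ is
at most $Knw/\Delta c\approx54\,w/\Delta c$ for activated escape. It can reach
$\ln941\approx6.85$ only if $w$ is at least an eighth of the range.

The chronologies can be found explicitly in this case. Call a maximum strong if
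$m_{j,2}>c$ and weak otherwise. A strong maximum maps the ages $(1,2,3)$ to $(2,1,1)$,
and a weak one maps them to $(2,3,1)$. After a strong maximum only the ages 1 and 2
remain. A run of $\ell$ weak maxima rotates this pair $\ell$ steps. The next strong
maximum merges the pair if it has become $\{2,3\}$, and otherwise returns it to
$\{1,2\}$. \emph{A stretch of forcing erases the initial state exactly when it contains
a run of $1,4,7,\dots$ weak maxima between two strong ones.}

As an example, let $m_{j,2}$ be modulated sinusoidally with a small irrational frequency
$\beta$ per window. Let the weak maxima fill a fraction $\lambda<1-\beta$ of the
modulation cycle, with $\lambda/\beta$ not an integer. The run lengths are then the two
integers adjacent to $\lambda/\beta$. There are two chronologies if
$3l-1<\lambda/\beta<3l$ for an integer $l\ge1$, and one otherwise.

With two chronologies, exactly one of them terminates in each window, except at the
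first, fourth, \dots\ maximum of a weak run, where neither does. There are $l$ such
windows in each modulation cycle, so
\[
\nu_0=\tfrac12(1-l\beta).
\]
This does not depend on the threshold, as the general result requires. A modulation
period near 405 kyr gives plateaus at mean durations of 91 kyr ($l=1$) and 103 kyr
($l=2$). Between these plateaus the chronology is unique, and Eq.~\ref{sumrule} gives
$\int Q\,dc\sim\kappa w\beta/2$ across the gap.

\section{Tentative interpretation}
The remarks in this section are not part of the derivation. The results suggest that the
two views described in the introduction are compatible. A rule based on the forcing can
predict nearly every termination, as found by \citet{tzedakis17} and \citet{barker25},
while a rerun of the Pleistocene would now and then gain or lose a cycle. The splitting
and rapid reunion of ensembles that \citet{mitsui16} found in Paillard's model resembles
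the case $k=1$ above.

The essential assumption is that one ordered variable carries the memory. If the MPT was
a jump between coexisting modes of oscillation \citep{quinn18}, one fluctuation could
change the number of terminations by many, and Eq.~\ref{unit} would fail. Chaotic models
are not covered either. The assumption could be examined in a comprehensive model by
checking whether runs with different initial ice volumes and the same forcing terminate
alternately.

\section{Summary}
For glacial cycles governed by a relaxing threshold, the entropy of the history is
bounded below by the response of the number of terminations to the threshold. This holds
for any forcing, including the actual one. On average over the orbital phases, a gradual
MPT produces an entropy of at least $w\Delta\nu/v$, and for a linear ramp this order is
exact. For weak noise and aperiodic forcing the drift between realizations is
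$\kappa w|d\nu_0/dc|$ in the sense of Eqs.~\ref{sumrule} and \ref{local}, with
$\kappa=\ln2$ for activated escape. Thresholds with several chronologies contribute
nothing to the change of frequency. The results are proved for the model with one
decision per insolation maximum. They leave open the value of $w$ for the real climate.

\section*{Appendix A: The sensitivity of the escape probability}
Within a window, let $x$ obey Eq.~\ref{sde} with $\alpha$ replaced by $\alpha+c$, starting
from a fixed value. Let a termination be the event that $x$ reaches a fixed higher level.
The drift is assumed to be Lipschitz in $x$ and continuously differentiable in $\alpha$,
with $-b\le\partial_\alpha f\le0$.

An older glacial has a lower $\alpha$ throughout the window, and hence a drift at least as
large. By the comparison theorem for scalar diffusions \citep{ikeda89}, its path stays at
or above that of a younger glacial driven by the same $B$. This gives Eq.~\ref{aging}.
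The same argument gives $\partial_cp\le0$.

By Girsanov's formula the probability $p$ of any event $\Omega$ has the derivative
\[
p'=\E[\mathbf 1_\Omega\,\zeta],\qquad \zeta=\frac1\sigma\int\partial_\alpha f\,dB .
\]
The quadratic variation of $\zeta$ is at most $b^2T/\sigma^2=1/w^2$, so
$\E e^{\xi\zeta}\le e^{\xi^2/2w^2}$ for all real $\xi$. We now use the standard argument
behind the level-1 inequality \citep{odonnell14}. Jensen's inequality, conditional on
$\Omega$, gives
\[
p\,e^{\xi p'/p}\le\E[\mathbf 1_\Omega\,e^{\xi\zeta}]\le e^{\xi^2/2w^2}.
\]
The choice $\xi=w^2p'/p$ yields $w|p'|\le p\sqrt{2\ln(1/p)}$. For $p\le1/2$ we have
$-(1-p)\ln(1-p)\ge p(1-p)\ge p/2$, and therefore
\[
h(p)\ge p\big[\ln(1/p)+\tfrac12\big]\ge p\sqrt{2\ln(1/p)}\ge w|p'|.
\]
For $p>1/2$ apply this to the complement of $\Omega$. This proves Eq.~\ref{width}.

\section*{Appendix B: The limit of a long record}
By stationarity, the mean of the $j$'th term in Eq.~\ref{V} or \ref{R} equals the mean of
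the same expression in window 0, for a record that starts $j-1$ windows earlier and ends
$n-j$ windows later. For $w>0$ there are almost surely windows in which all histories
merge, both before and after window 0. Hence $\pi_{0,a}$ and $D_{0,a}$ converge as the
two ends recede. The limit $\pi_a$ is the probability of age $a$ in the history started
in the infinite past. The limit $D_a$ is the probability that $X$ leads by one when it
merges with $X'$.

For fixed $w$ all terms are uniformly bounded, so their averages over $j$ have the same
limits. By alternation, the stationary history and the one with a fixed initial age
differ by at most one termination, which gives
\begin{equation}
\big|\nu(c)-\langle\E N\rangle/n\big|\le1/n. \label{uniform}
\end{equation}
With $z_a=(m_{0,a}-c)/w$ we thus obtain
\begin{align}
\nu(c_-)-\nu(c_+)&=\frac1w\int_{c_-}^{c_+}\sum_{a<A}
\big\langle\pi_aD_a\,F'(z_a)\big\rangle\,dc, \label{Rinf}\\
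Q(c)&=\sum_{a<A}\big\langle\pi_aD_a^2\,F(z_a)(1-F(z_a))\big\rangle. \label{Qinf}
\end{align}

For fixed $c$ and aperiodic forcing, almost surely no margin equals $c$. So for fixed $n$
the mean $\langle\E N\rangle$ tends to the noise-free value $\langle N_0\rangle$ as
$w\to0$. By Eq.~\ref{uniform} the upper and lower limits of $\nu(c)$ are both within $1/n$
of $\langle N_0\rangle/n$, for every $n$. It follows that
$\nu_0(c)=\lim_n\langle N_0\rangle/n$ exists and equals $\lim_{w\to0}\nu(c)$.

\end{document}
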